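\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\SS{{\mathcal S}}
\def\t{\theta}
\def\T{\Theta}
\def\p{\partial}
\def\Sing{\operatorname{Sing}}
\def\Pic{\operatorname{Pic}}
\def\rk{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Singular torsion points of theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal number of $n$-torsion points at which the
theta divisor of a $g$-dimensional complex principally polarized
abelian variety can be singular. For all $g,n\ge2$ it is
$n^{2g}-(n^2-1)^g-g(n^2-1)^{g-1}$, and only products of elliptic
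curves attain it. We deduce this from a sharp bound on the number of
syzygies among the partial derivatives of the theta function.
\end{abstract}
\maketitle

\section{Definitions and notations}
Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, and
let $\T\subset A$ be a {\it theta divisor}, i.e. an effective divisor
such that $L:=\O_A(\T)$ is a principal polarization. We call $(A,\T)$
a ppav. We do not require $\T$ to be symmetric, so everything below
applies to all of its translates. The divisor $\T$ is reduced, and
every ppav is a product of ppavs with irreducible theta divisors. For
these and other standard facts we refer to \cite{BL}.

The divisor $\T$ is the zero locus of the {\it canonical theta
function} $\t$ on $V$, which satisfies
\begin{equation}\label{law}
\t(z+\lambda)=\chi(\lambda)\exp\left(\pi\langle z,\lambda\rangle+
\tfrac\pi2\langle\lambda,\lambda\rangle\right)\t(z),
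\qquad\lambda\in\Lambda .
\end{equation}
Here $|\chi(\lambda)|=1$, and $\langle\cdot,\cdot\rangle$ is a
positive definite Hermitian form, linear in the first argument. For
$P\in\Pic^0(A)$, the sections of $L^k\otimes P$ are the entire
functions whose factor of automorphy is the $k$-th power of the one
above, times the unitary character of $P$. We write $\p_v$ for the
derivative in the direction $v\in V$. The {\it singular locus}
$\Sing\T$ is the common zero locus of $\t$ and all the $\p_v\t$.

The restriction of $\p_v\t$ to $\T$ is a section of $L|_\T$. Thus we
have the sheaf of {\it vector fields tangent to $\T$},
$$
\F:=\ker\left(V\otimes\O_A\to L|_\T\right),\qquad v\mapsto\p_v\t|_\T,
$$
and the {\it Gaussian maps}
$$
\gamma_{k,P}:V\otimes H^0(A,L^k\otimes P)\to
H^0(\T,L^{k+1}\otimes P),\qquad v\otimes f\mapsto f\,\p_v\t|_\T .
$$
We denote by $\rho_k$ the rank of $\gamma_{k,P}$ for general $P$, so
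that
\begin{equation}\label{rho}
\rho_k=gk^g-\min_P h^0(A,\F\otimes L^k\otimes P).
\end{equation}

Let $[n]$ be multiplication by $n$ on $A$, and $A[n]$ its kernel. The
problem of how many points of $A[n]$ can lie on $\T$ was studied in
\cite{MP} and \cite{APS}. The conjectures made there were proved by
Pareschi and Salvati Manni \cite{PS} for $n=2$, and by Pareschi
\cite{Pa} for all $n$:
\begin{equation}\label{known}
\#\left(A[n]\cap\T\right)\le n^{2g}-(n^2-1)^g,
\end{equation}
with equality only for products of elliptic curves. Here we solve the
corresponding problem for the singular locus.

\begin{thm}\label{main}
For every ppav of dimension $g\ge2$ and every $n\ge2$,
$$
\#\left(A[n]\cap\Sing\T\right)\le n^{2g}-(n^2-1)^g-g(n^2-1)^{g-1}.
$$
Equality holds if and only if $(A,\T)$ is a product of elliptic curves
and each of the $g$ components of $\T$ meets $A[n]$.
\end{thm}

For $n=2$ this is a statement about the $4^g$ theta functions with
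half-integer characteristics.

\begin{cor}\label{two}
For any period matrix $\tau$ of size $g\ge2$, the number of non-zero
even theta constants plus the number of odd theta functions with
non-zero gradient at the origin is at least $(g+3)3^{g-1}$. Equality
holds if and only if $\tau$ is ${\rm Sp}(2g,{\mathbb Z})$-equivalent
to a diagonal matrix.
\end{cor}

Most of the work goes into proving

\begin{thm}\label{rank}
For every ppav and every $k\ge3$ we have $\rho_k\ge gk^{g-1}$, with
equality if and only if $(A,\T)$ is a product of elliptic curves. If
$\T$ is irreducible and $g\ge3$, then
\begin{equation}\label{better}
\rho_k\ge gk^g-g\left(k-\frac5{4g}\right)^g-\frac g4(k-2)^{g-1}.
\end{equation}
\end{thm}

\begin{rem}
Products of elliptic curves are known to have the most singular theta
divisors in two other senses. They are the only ppavs whose theta
divisor has a point of multiplicity $g$ \cite{SV}. Also, $\Sing\T$ has
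codimension one in $\T$ for them, which never happens for irreducible
$\T$ \cite{EL}. Singularities at individual points of order two were
studied in \cite{GS2}. For the number of singular torsion points on an
arbitrary theta divisor we know of no earlier sharp bound, proved or
conjectured. Theorem \ref{main} improves the bound that follows from
(\ref{known}) by the term $g(n^2-1)^{g-1}$, and thereby lowers its
order in $n$ from $n^{2g-2}$ to $n^{2g-4}$. We do not obtain the
analogous sharp bounds for multiplicity three or more.

The sheaf $\F$ has rank $g$ and determinant $L^{-1}$. Even when it is
semistable, an estimate using only its slope gives
$\rho_k\ge gk^g-g(k-1/g)^g$, which for $g\ge2$ is smaller than
$gk^{g-1}$. The point of (\ref{better}) is the factor $5/4$. To gain
it we use the theorem of Ein and Lazarsfeld \cite{EL} that an
irreducible theta divisor is normal and has rational singularities.
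Being Gorenstein, it then has canonical singularities.

Several of our techniques are borrowed. Evaluating sections of
$L^{n^2}$ on $A[n]$ is the method of \cite{PS} and \cite{Pa}, and goes
back to Kempf \cite{Ke}. Wronskians of theta functions are related to
gradients at points of order two in \cite{GS1}. Passing to the limit
over the isogenies $[b]$ is Pardini's trick \cite{Pr}. Lemma
\ref{glue} adapts the proof of the Grauert--M\"ulich theorem, see
\cite[\S3.1]{HL}.
\end{rem}

Below we write $x_+:=\max(x,0)$. A subsheaf is called {\it saturated}
if the quotient is torsion-free. Degrees of sheaves on $A$ are
normalized by $\deg\G:=g\,(c_1(\G)\cdot\T^{g-1})/\T^g$, so that
$\deg L=g$.

\section{Wronskians and torsion points}
We first recall the following known fact, see \cite{Ke}, \cite{PS},
\cite{Pa}.

\begin{lm}\label{eval}
For general $P\in\Pic^0(A)$, no non-zero section of
$L^{n^2}\otimes P$ vanishes on all of $A[n]$.
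\end{lm}
\begin{proof}
Write $L^{n^2}\otimes P=[n]^*M$, where $M$ is a general translate of
$L$. The pull-backs of the sections $s_\eta$ generating
$H^0(M\otimes\eta)$, for $\eta\in\Pic^0(A)[n]$, form a basis of
$H^0([n]^*M)$. They are eigenvectors for $A[n]$ with pairwise distinct
characters. So the matrix of their values on $A[n]$ is the character
table of $A[n]$ with its rows multiplied by the values $s_\eta(0)$.
These values are non-zero for general $M$.
\end{proof}

\begin{prop}\label{count}
Let $k=n^2-1$. At least $k^g$ points of $A[n]$ lie outside $\T$, and
at least $k^g+\rho_k$ points of $A[n]$ lie outside $\Sing\T$.
\end{prop}
\begin{proof}
Let $P$ be general. By lemma \ref{eval}, if all the sections in an
$r$-dimensional subspace of $H^0(L^{k+1}\otimes P)$ vanish on a set
$Z$, then at least $r$ points of $A[n]$ lie outside $Z$. The subspace
$\t\cdot H^0(L^k\otimes P)$ gives the first claim, which is
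(\ref{known}).

For $v\in V$ and $f\in H^0(L^k\otimes P)$, formula (\ref{law}) shows
that the Wronskian
$$
kf\,\p_v\t-\t\,\p_vf
$$
is a section of $L^{k+1}\otimes P$. It vanishes on $\Sing\T$, and its
restriction to $\T$ is $k\gamma_{k,P}(v\otimes f)$. Hence these
Wronskians, together with $\t\cdot H^0(L^k\otimes P)$, span a space of
dimension $k^g+\rho_k$ of sections vanishing on $\Sing\T$.
\end{proof}

\section{Distributions tangent to $\T$}
\begin{prop}\label{tangent}
Suppose $\T$ is irreducible. Let $\G$ be a saturated subsheaf of
$V\otimes\O_A$ that is contained in $\F$. Then
$\deg\G\le-\frac32\rk\G$.
\end{prop}
\begin{proof}
We use the following observation twice. Let $B=V_B/\Lambda_B$ be an
abelian subvariety of $A$, and let $\psi$ be a holomorphic function on
a translate of $V_B$. Suppose that
$\psi(z+\lambda)-\psi(z)=\ell(\lambda)$ for $\lambda\in\Lambda_B$,
where $\ell$ is antilinear on $V_B$. Then $\ell=0$. Indeed, $d\psi$ is
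periodic, hence constant, so $\ell$ is also linear.

Write $\det\G=\O_A(-D)$. The Pl\"ucker coordinates of $\G$ are
sections of $\O_A(D)$, so $D$ is effective or zero. Its Hermitian form
is $\langle\phi\,\cdot,\cdot\rangle$ for an endomorphism $\phi$ of $A$
which is self-adjoint and positive semidefinite on $V$. The
characteristic polynomial of $\phi$ on $V$ has integer coefficients,
and the trace of $\phi$ is $-\deg\G$, see \cite[Ch.~5]{BL}. Let $V_0$
and $V_1$ be the eigenspaces of $\phi$ for the eigenvalues $0$ and
$1$. They are the tangent spaces of abelian subvarieties $B_0$ and
$B_1$. We claim that the fiber $\G_a\subset V$ at a general point
$a\in A$ satisfies
\begin{equation}\label{claim}
\G_a\subset V_0^\perp,\qquad \G_a\cap V_1=0.
\end{equation}
Since $V_1\subset V_0^\perp$, this implies that at least $\rk\G$
eigenvalues of $\phi$ are different from $0$ and $1$. These
eigenvalues form complete sets of conjugates of totally positive
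algebraic integers. By Siegel's theorem \cite{Si}, the average of the
conjugates of a totally positive algebraic integer other than $1$ is
at least $3/2$. So the proposition follows from (\ref{claim}).

\smallskip
For the first part of (\ref{claim}), assume $B_0\ne0$. All the
sections of $\O_A(D)$ come from $A/B_0$. Thus along a general coset
$a+B_0$ the sheaf $\G$ is a subbundle with constant fiber $\G_a$, and
$\T$ cuts a reduced divisor on this coset. For $v\in\G_a$ the function
$\p_v\t$ vanishes on that divisor, because $\G\subset\F$. So
$\p_v\t/\t$ is holomorphic on $a+V_0$. By (\ref{law}) its periods are
$\pi\langle v,\lambda\rangle$, and the observation gives
$v\perp V_0$.

\smallskip
For the second part, suppose that $\G_1:=\G\cap(V_1\otimes\O_A)$ has
rank $s_1>0$. It is saturated in $V_1\otimes\O_A$. Write
$\det\G_1=\O_A(-D_1)$. Since $\G/\G_1$ embeds in a trivial bundle, the
class $D-D_1$ is effective or zero. Let $Y$ be a general coset of
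$B_1$, and put $\T_1:=\T\cap Y$. This is an ample divisor on $Y$. As a
general fiber of $\T\to A/B_1$, it is normal with canonical
singularities.

Put $p:=\dim Y-s_1$. Contracting the Pl\"ucker vector of $\G_1$ with a
volume form of $Y$, we get a $p$-form on $Y$ with values in
$\O_Y(D_1)$, which has no zeros in codimension one. We multiply it by
the equation of a general translate of an effective divisor of class
$D-D_1$, and call the result $\omega$. The divisors $D$ and $\T$ are
numerically equivalent on $Y$, so $\omega$ has values in
$L|_Y\otimes Q$ for some $Q\in\Pic^0(Y)$. It does not vanish
identically along $\T_1$. Since $\G_1\subset\F$, we have
$d\t\wedge\omega=0$ along $\T_1$, where from now on $\t$ is restricted
to $Y$. As $\T_1$ is reduced, this forces $p\ge1$. It also shows that
$\omega/\t$ has a logarithmic pole along the smooth locus of $\T_1$,
and that its residue is a non-zero $Q$-valued $(p-1)$-form.

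A holomorphic form on the smooth locus of a variety with canonical
singularities extends to any resolution \cite{GKKP}. So the residue
extends to a resolution $\widetilde\T_1$ of $\T_1$. By Hodge theory
for the unitary flat bundle $Q$, the space
$H^0(\widetilde\T_1,\Omega^{p-1}\otimes Q)$ is conjugate to
$$
H^{p-1}(\widetilde\T_1,Q^{-1})=H^{p-1}(\T_1,Q^{-1})=H^{p-1}(Y,Q^{-1}).
$$
The first equality holds because the singularities are rational, and
the second by Kodaira vanishing, since $p<\dim Y$. Conjugation
commutes with pull-back, so the residue comes from
$H^0(Y,\Omega^{p-1}\otimes Q)$. Therefore $Q$ is trivial, and the
residue is the restriction of a constant form $\eta\ne0$ on $Y$.

The form $\omega/\t-d\log\t\wedge\eta$ is then holomorphic on the
universal cover of $Y$, with periods
$-\pi\langle\cdot,\lambda\rangle\wedge\eta$. Applying the observation
to its coefficients, we see that the wedge product of $\eta$ with
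every $1$-form is zero. This is impossible, as $\eta$ is a non-zero
form of degree less than $\dim Y$.
\end{proof}

\section{Restricting to surfaces}
In this section $\T$ is irreducible, $g\ge3$, and $k\ge3$ is fixed. We
put
$$
H:=L^3,\qquad e:=H^g=3^gg!,\qquad \mu:=\frac5{4g}.
$$
The bundle $H$ is very ample and projectively normal
\cite[Theorem 7.3.1]{BL}. Let $X_0,\dots,X_N$ be a basis of its
sections. For $(a,t)\in T:=A\times\C^{(N+1)(g-2)}$ we set
$$
S=S_{a,t}:=\Big\{z\in A\ \Big|\ \sum_i t_i^jX_i(z+a)=0,\
j=1,\dots,g-2\Big\},
$$
and we denote by $\O(1)$ the translate of $H$ of which the $X_i(z+a)$
are sections. For general $(a,t)$, $S$ is a smooth surface of degree
$e$ with canonical bundle $\O_S(g-2)$.

Let $b$ be a large multiple of $3$, and put $m:=b^2/3$. Then $[b]^*\T$
is numerically equivalent to $mH$. For a sheaf $\G$ on $A$ we write
$$
\G_S:=([b]^*\G)|_S .
$$
In particular $\F_S\subset V\otimes\O_S$. We will use freely that a
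torsion-free sheaf stays torsion-free on a general hyperplane section.
The constants implied in $O(\cdot)$ depend only on $(A,\T)$ and $k$.

\begin{prop}\label{surface}
Let $\G\subset V\otimes\O_A$ be a saturated subsheaf of rank $s\ge1$,
and put $\F':=\F\cap\G$. Then for general $S$
$$
h^0(S,\F'_S(2m))\le\frac{se}2(2m-\mu m)^2+O(m).
$$
\end{prop}
\begin{proof}
Suppose first that $\G\subset\F$, so that $\F'=\G$. We use the
Le~Potier--Simpson estimate \cite[\S3.3]{HL} in the following form.
Let $\E$ be a torsion-free sheaf of rank $s$ on $A$, all of whose
subsheaves $\E'$ satisfy $c_1(\E')\cdot H^{g-1}\le\nu e\rk\E'$. Then
for general $S$
$$
h^0(S,\E|_S(d))\le\frac{se}2(d+\nu+c)_+^2,
$$
where $c$ depends only on $s$, $e$ and $g$. Proposition \ref{tangent}
applies to the saturation of any subsheaf of $\G$, and the maximal
destabilizing subsheaf of $[b]^*\G$ descends along $[b]$. So for
$\E=[b]^*\G$ we may take $\nu=-3m/(2g)<-\mu m$, which gives the claim.

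\smallskip
Now suppose that $\G\not\subset\F$. At the generic point of $\T$, the
fiber of $\G$ meets the tangent space of $\T$ in dimension $s-1$. This
intersection defines a saturated subsheaf of the tangent sheaf of
$\T$, which is a subbundle outside codimension two. Since $\T$ is
normal, $\Gamma:=S\cap[b]^{-1}\T$ is a smooth connected curve whose
image avoids $\Sing\T$. Our subsheaf pulls back to a subbundle
$E\subset V\otimes\O_\Gamma$ of rank $s-1$. The curve $\Gamma$ has
degree $em$ and genus $em^2/2+O(m)$.

Guenancia \cite{Gu} proved that the tangent sheaf of a projective
variety with log canonical singularities and ample canonical class $K$
is semistable with respect to $K$. This applies to $\T$, with
$K=L|_\T$, and gives
\begin{equation}\label{degE}
\deg_\Gamma E\le-\frac{s-1}{g-1}\,em^2 .
\end{equation}

Restricting $V$-valued sections to $\Gamma$ maps $H^0(\F'_S(2m))$ to
$H^0(E(2m))$. Since $\G_S$ is saturated, the kernel lies in
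$H^0(\G_S(2m)(-\Gamma))$. The sheaf $\G_S$ embeds in
$\O_S^{\oplus s}$, so the kernel has dimension at most
$sem^2/2+O(m)$.

If $s\ge2$, a general linear map $V\to\C^{s-2}$ induces a surjection
$E\to\O_\Gamma^{\oplus(s-2)}$, because its degeneracy locus has
codimension two. The kernel of this surjection is $\det E$. By
Riemann--Roch, a line bundle on $\Gamma$ of degree at most $xem^2$,
where $x\ge1$, has at most $(x-\frac12)em^2+O(m)$ independent
sections. We apply this to $\O_\Gamma(2m)$ with $x=2$ and, using
(\ref{degE}), to $(\det E)(2m)$ with $x=2-\frac{s-1}{g-1}$. We get
$$
h^0(E(2m))\le\left(\frac32(s-1)-\frac{s-1}{g-1}\right)em^2+O(m),
$$
which is also true for $s=1$. Altogether
$$
h^0(\F'_S(2m))\le\left(2s-\frac32-\frac{s-1}{g-1}\right)em^2+O(m).
$$
Finally $\frac32+\frac{s-1}{g-1}\ge\frac{5s}{2g}=2s\mu$, since this is
linear in $s$ and holds for $s=1$ and $s=g$. So the coefficient of
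$em^2$ is at most $2s-2s\mu\le\frac s2(2-\mu)^2$.
\end{proof}

From now on $(a,t)$ is very general. We put $h(d):=h^0(S,\F_S(d))$,
and we denote by $r(d)$ the rank of the subsheaf of $\F_S(d)$
generated by its global sections. The function $r$ is non-decreasing,
with values between $0$ and $g$. Thus $r(d)=r(d+1)$ for all but at
most $g$ values of $d$. To use proposition \ref{surface}, we need to
know that for these $d$ the subsheaf generated by the sections comes
from $A$.

\begin{lm}\label{glue}
If $r(d)=r(d+1)$, there is a saturated subsheaf
$\G\subset V\otimes\O_A$ of rank $r(d)$, independent of $(a,t)$, such
that $H^0(\F_S(d))=H^0((\F\cap\G)_S(d))$.
\end{lm}
\begin{proof}
Let $\SS\subset A\times T$ be the total space of the family of the
$S_{a,t}$, and let $q(z,a,t):=z$. The map $q:\SS\to A$ is smooth. Its
fibers are vector bundles over $A$, hence irreducible. Put
$\E:=q^*[b]^*\F\subset V\otimes\O_\SS$. Over a dense affine open set
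$T^0\subset T$, all the sections of $\F_S(d)$ extend to sections of
$\E(d)$. Taking the span of their values gives a rational map $\sigma$
from $\SS$ to the Grassmannian of $r(d)$-dimensional subspaces of $V$.
By assumption, the sections of degree $d+1$ define the same map.

We show that $\sigma$ is constant on the fibers of $q$. For $v\in V$,
the Wronskian $X_0\p_vX_i-X_i\p_vX_0$ is a section of $H^2$. By
projective normality it equals $\sum_l\lambda_{il}X_l$ for some linear
forms $\lambda_{il}$ in the $X$'s. Consider the $\O(1)$-valued vector
fields
$$
X_i\frac\p{\p t_l^j}-X_l\frac\p{\p t_i^j}\qquad\text{and}\qquad
X_0\p_v-\sum_{i,j,l}t_i^j\lambda_{il}\frac\p{\p t_l^j},
$$
where the $X$'s are evaluated at $z+a$, and $\p_v$ acts on the
variable $a$. They preserve the ideal of $\SS$ and kill functions of
$z$. Where $X_0\ne0$, they span the tangent spaces to the fibers of
$q$.

Let $\xi$ be one of these fields, and let $u$ be a section of $\E(d)$
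over $T^0$, viewed as a $V$-valued theta function. Then
$$
X_0^d\,\xi(u/X_0^d)=\xi(u)-d\,\frac{\xi(X_0)}{X_0}\,u
$$
has no poles, because $\xi(X_0)$ is either $0$ or $X_0\p_vX_0$. It is
a section of $\E(d+1)$, because $\E$ is pulled back by $q$ and $\xi$
kills functions of $z$. Its values therefore lie in the subspace
$\sigma$. This says that the derivative of $\sigma$ along $\xi$ is
zero. Hence $\sigma$ is a rational function of $z$ alone.

For $\epsilon\in A[b]$, the automorphism
$(z,a,t)\mapsto(z+\epsilon,a-\epsilon,t)$ of $\SS$ permutes the
surfaces $S$, and preserves both $\O(1)$ and the subsheaf $\E$. So it
preserves $\sigma$. Thus $\sigma=\sigma_0\circ[b]\circ q$ for a
rational map $\sigma_0$ from $A$ to the Grassmannian. Let $\G$ be the
saturated subsheaf defined by $\sigma_0$. A section of $\F_S(d)$ maps
to zero in $(\F/(\F\cap\G))_S(d)$ at the generic point of $S$. It then
maps to zero everywhere, as this sheaf is torsion-free.
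\end{proof}

\begin{prop}\label{hilbert}
For $0\le d\le km$ we have
$$
h(d)\le\frac{ge}2(d-\mu m)_+^2+\frac{em}4(d-2m)_++O(m).
$$
\end{prop}
\begin{proof}
Put $p(d):=\frac{ge}2(d-\mu m)_+^2$ and $w:=h-p$. We write
$\Delta h(d):=h(d)-h(d-1)$, and similarly for $p$ and $w$. Note that
$w(-1)=0$. Let $C$ be a general hyperplane section of $S$.

Suppose that $0\le d\le2m$ and $r(d)=r(d+1)=s>0$. Take $\G$ from lemma
\ref{glue}, and put $\F':=\F\cap\G$. Then
$H^0(\F'_S(j))=H^0(\F_S(j))$ for all $j\le d$. Let $N_j$ be the image
of $H^0(\F'_S(j))$ in $H^0(\F'_S(j)|_C)$. Thus
$$
\dim N_j=h^0(\F'_S(j))-h^0(\F'_S(j-1)),\qquad\dim N_d=\Delta h(d).
$$
A general linear form $\ell$ vanishes at $e$ distinct points of $C$.
At these points $\F'_S(d)$ is locally free and generated by its global
sections. Forms of degree at least $e-1$ separate these points, so for
$j\ge d+e$ the space $N_j$ surjects onto the sum of the $e$ fibers.
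The kernel contains $\ell N_{j-1}$. Hence
$\dim N_j\ge\dim N_{j-1}+se$ for $j\ge d+e$, while
$\dim N_j\ge\dim N_{j-1}$ for all $j$. Summing up to $j=2m$, we get
$$
h^0(\F'_S(2m))\ge h(d)+(2m-d)\Delta h(d)+\frac{se}2(2m-d)^2-O(m).
$$
Since $\G$ does not depend on $S$, proposition \ref{surface} applies,
and we obtain
\begin{equation}\label{ode}
h(d)+(2m-d)\Delta h(d)\le
\frac{ge}2\left((2m-\mu m)^2-(2m-d)^2\right)_++O(m).
\end{equation}
This is also true if $s=0$, when the left-hand side vanishes.

The function $p$ satisfies (\ref{ode}) with equality, up to $O(m)$.
Therefore $w(d)+(2m-d)\Delta w(d)\le c'm$ for a constant $c'$. It
follows that
$$
w(d)\le\frac{(2m-d)\,w(d-1)+c'm}{2m-d+1}\le
\max\left(w(d-1),\,c'm\right).
$$
There remain at most $g$ values of $d$ in $[0,2m]$. For each of them
$\Delta w(d)\le\Delta h(d)\le g\,h^0(\O_C(d))=O(m)$. So
$w(d)\le O(m)$ for all $d\le2m$, which is the claim in this range.

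Now let $d>2m$. For general $v\in V$ we have
$\F\cap(v\otimes\O_A)\cong L^{-1}$, and the quotient of $\F$ by this
subsheaf embeds in $\O_A^{\oplus(g-1)}$. Restricting to $C$ gives
$$
\Delta h(d)\le h^0(\F_S(d)|_C)\le ged-em+O(1).
$$
On the other hand $\Delta p(d)=ged-\frac54em+O(1)$. Thus
$\Delta w(d)\le em/4+O(1)$, and summing over $d$ finishes the proof.
\end{proof}

\section{The rank of the Gaussian maps}
\begin{proof}[Proof of theorem \ref{rank}]
Suppose first that $\T$ is irreducible and $g\ge3$, and keep the
notation of the previous section. The bundle $\O(km)$ on $A$ is
isomorphic to $[b]^*(L^k\otimes P_0)$ for some $P_0\in\Pic^0(A)$, and
$[b]_*\O_A$ is a sum of $b^{2g}$ elements of $\Pic^0(A)$. So by
(\ref{rho})
$$
b^{2g}(gk^g-\rho_k)\le h^0\left(A,([b]^*\F)(km)\right).
$$
We cut successively by the $g-2$ hyperplanes defining $S$. All the
restricted sheaves embed in trivial bundles, so they have no sections
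in negative degrees. Hence
$$
h^0\left(A,([b]^*\F)(km)\right)\le
\sum_{d=0}^{km}\binom{km-d+g-3}{g-3}h(d).
$$
We insert proposition \ref{hilbert}, divide by $b^{2g}=em^g/g!$, and
let $b$ tend to infinity. This gives
\begin{align*}
gk^g-\rho_k&\le g!\int_0^k\frac{(k-y)^{g-3}}{(g-3)!}
\left(\frac g2(y-\mu)_+^2+\frac14(y-2)_+\right)dy\\
&=g(k-\mu)^g+\frac g4(k-2)^{g-1},
\end{align*}
which is (\ref{better}).

To deduce that $\rho_k>gk^{g-1}$, put $x:=5/(4k)$. We have to show
that
$$
\Psi:=k\left(1-\left(1-\frac xg\right)^g\right)
-\frac14\left(1-\frac2k\right)^{g-1}>1 .
$$
For $g=3$, the inequality $(1-x/3)^3\le1-x+x^2/3$ gives
$\Psi\ge1+\frac{23}{48k}-\frac1{k^2}>1$. For $g\ge4$ we have
$$
\Psi\ge k\left(1-\exp(-x)\right)-\frac14\left(1-\frac2k\right)^3 .
$$
If $k=3$, then $\exp(-5/12)<0.66$ gives $\Psi>1.02-\frac1{108}>1$. If
$k\ge4$, then $1-\exp(-x)\ge x-x^2/2$ gives
$$
\Psi\ge1+\frac{23k^2-96k+64}{32k^3}>1 .
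$$

If $g=2$ and $\T$ is irreducible, then $\T$ is a smooth curve of genus
two, and the partial derivatives $\p_1\t$, $\p_2\t$ span its canonical
pencil. The multiples of $\p_1\t$ in the image of $\gamma_{k,P}$ form
a space of dimension $k^2-(k-1)^2$. They vanish on the divisor of
$\p_1\t$, which has length two. The multiples of $\p_2\t$ surject onto
the sections over this divisor, because $L^k\otimes P$ is very ample.
So $\rho_k\ge2k+1>2k$. For $g=1$ we have $\rho_k=1$.

Finally, let $(A,\T)$ be the product of ppavs $(A_i,\T_i)$ of
dimensions $g_i$, with $\T_i$ irreducible. Then $\F$ is the direct sum
of the pull-backs of the corresponding sheaves on the $A_i$. By
(\ref{rho}) and the K\"unneth formula,
$$
\rho_k(A)=\sum_i k^{g-g_i}\rho_k(A_i)\ge\sum_i g_ik^{g-1}=gk^{g-1},
$$
with equality exactly when all the $g_i$ are equal to $1$.
\end{proof}

\section{Counting singular torsion points}
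\begin{proof}[Proof of theorem \ref{main}]
Put $k=n^2-1\ge3$. By proposition \ref{count} and theorem \ref{rank},
at least $k^g+gk^{g-1}$ points of $A[n]$ lie outside $\Sing\T$. This
is the required inequality. If it is an equality, then
$\rho_k=gk^{g-1}$, and so $(A,\T)$ is a product of elliptic curves.

Let then $A=E_1\times\dots\times E_g$ and
$\T=\bigcup_i\{z_i=p_i\}$. A point is singular on $\T$ exactly when
$z_i=p_i$ for at least two indices $i$. If all the $p_i$ are
$n$-torsion points, the number of such points in $A[n]$ is
$n^{2g}-k^g-gk^{g-1}$. Otherwise, replace each $p_i\notin E_i[n]$ by
the origin of $E_i$. Since $g\ge2$, this strictly enlarges the set of
singular points in $A[n]$, so the original inequality was strict.
\end{proof}

\begin{proof}[Proof of corollary \ref{two}]
Let $\T$ be the divisor of the Riemann theta function of $\tau$. Up to
nowhere vanishing factors, the theta functions with characteristics
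are the translates of this function by the points of $A[2]$. An even
function has zero gradient at the origin, and an odd function vanishes
there. So the sum in the statement is the number of points of $A[2]$
outside $\Sing\T$. By theorem \ref{main} it is at least
$3^g+g3^{g-1}$, with equality only for products of elliptic curves.
For such a product every component of the symmetric divisor $\T$ meets
$A[2]$, so equality does hold.
\end{proof}

\end{document}
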